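\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\HJ}{HJ}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\title{A short proof of Lavrov's bound for the Hales--Jewett number $\HJ(4,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lavrov proved that $\HJ(4,2)\le 10^{11}$. We give a short, self-contained proof that every 2-coloring of $[4]^n$ has a monochromatic combinatorial line as soon as $n\ge 957$. The proof applies Lavrov's parity argument to a single random line drawn from the equal-slices measure. It needs no error estimates and no computer calculation.
\end{abstract}

\maketitle

\section{Introduction}

Write $[t]=\{1,\dots,t\}$. Given a word $\ell\in([t]\cup\{*\})^n$ and a letter $a\in[t]$, let $\ell(a)$ be the point of $[t]^n$ obtained by replacing every star with $a$. If $\ell$ has at least one star, then $\ell(1),\dots,\ell(t)$ form a \emph{combinatorial line}. For instance, the word $2{*}4{*}$ gives the line $\{2141,\,2242,\,2343,\,2444\}$ in $[4]^4$. Hales and Jewett~\cite{hales63} proved that every $r$-coloring of $[t]^n$ has a monochromatic combinatorial line once $n$ is large enough in terms of $t$ and $r$. The smallest such $n$ is denoted $\HJ(t,r)$.

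It is easy to see that $\HJ(2,r)=r$, and $\HJ(3,2)=4$ by a theorem of Hindman and Tressler~\cite{hindman14}. For $\HJ(4,2)$, the general argument of Shelah~\cite{shelah88} gives a tower of exponentials, which Lavrov~\cite{lavrov16} reduced to $10^{11}$. Lavrov plays two facts against each other: collinear points agree in color at least about half the time, and a certain set of fifteen lines cannot all have their colors split three to one. Most of his proof goes into estimating the two resulting averages, which weight the lines differently, and reconciling them.

Mouhib~\cite{mouhib26} recently refined this method by sampling the letter counts of a line directly and controlling a total variation error. With uniform letter counts and Fej\'er weights on the number of stars, an exact rational computation gives $\HJ(4,2)\le 10\,688$, and semidefinite certificates give $\HJ(4,2)\le134$. A revised version of that preprint, whose proof we have not examined, announces $\HJ(4,2)\le 67$. In the other direction, $\HJ(4,2)\ge14$; see~\cite[Table~1]{mouhib26}.

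Our aim is a simple proof rather than a record. We prove Lavrov's theorem in the following stronger form.

\begin{theorem}\label{main-theorem}
If $n\ge957$, then every 2-coloring of $[4]^n$ has a monochromatic combinatorial line. In particular, $\HJ(4,2)\le 957<10^{11}$.
\end{theorem}

The overall plan and the fifteen lines are Lavrov's. The measure we put on lines is the equal-slices measure of Polymath~\cite{polymath12}, and Lemma~\ref{lemma:pairs} adapts the proof of~\cite[Theorem~3.1]{polymath12}, which descends from Lubell's proof of Sperner's theorem~\cite{lubell66}. What we add is the way these are combined. Under this measure the bound for pairs holds with no loss at all. The fifteen lines therefore need not be distributed even approximately like a random line: it is enough that they favor no line by more than a constant factor. Dealing the stars of one random line into four piles achieves this with the factor $4$.

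\section{Setup}

Fix a coloring $\chi:[4]^n\to\{0,1\}$. From now on, a \emph{line} is any word in $\{1,2,3,4,*\}^n$, and its \emph{length} is its number of stars. We allow \emph{degenerate} lines, of length $0$. The four points of such a line coincide, so it counts as monochromatic.

The \emph{type} of a line is $\tau=(n_1,n_2,n_3,n_4,k)$, where $n_a$ is the number of occurrences of the letter $a$ and $k$ is the length. Let $T$ be the set of all types, that is, of all 5-tuples of nonnegative integers with sum $n$. One line of type $\tau$ is
\[
	w_\tau=1^{n_1}\,{*}^{k}\,2^{n_2}\,3^{n_3}\,4^{n_4},
\]
where exponents denote repetition.

Choose a type $\tau\in T$ and a permutation $\sigma$ of the $n$ coordinates, uniformly and independently. Our \emph{random line} is $\ell=\sigma w_\tau$. For any fixed line $w$, the line $\sigma w$ is uniform among the lines of the same type as $w$. So $\ell$ is a uniform line of a uniform type, and its distribution is symmetric in the four letters.

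Adapting the notation of~\cite{lavrov16}, let $p_2$, $p_3$ and $p_4$ be the probabilities that the colors of $\ell(1),\dots,\ell(4)$ are split as $2+2$, $3+1$ and $4+0$. In these three cases, respectively 2, 3 and 6 of the six pairs agree in color. The expected fraction of agreeing pairs is thus $q=\frac13p_2+\frac12p_3+p_4$. Since $p_2+p_3+p_4=1$, this rearranges to
\begin{equation}\label{eq:main}
	p_4=\frac32\left(q-\frac12\right)+\frac{1-p_3}{4}.
\end{equation}
We will bound $q$ from below and $p_3$ from above, and find that $p_4$ is too large to come from degenerate lines alone.

\section{Showing that $q$ is at least $\frac12$}

\begin{lemma}\label{lemma:pairs}
For any two letters $a\neq b$, the points $\ell(a)$ and $\ell(b)$ have the same color with probability at least $\frac12$. Hence $q\ge\frac12$.
\end{lemma}

\begin{proof}
By symmetry, we may take $\{a,b\}=\{1,2\}$. Condition on $\sigma$, $n_3$ and $n_4$, put $s=n-n_3-n_4$, and consider the points
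\[
	C_i=\sigma\bigl(1^{i}\,2^{s-i}\,3^{n_3}\,4^{n_4}\bigr),\qquad 0\le i\le s.
\]
We have $\ell(2)=C_i$ and $\ell(1)=C_j$, where $(i,j)=(n_1,n_1+k)$ is uniform among the $(s+1)(s+2)/2$ pairs with $0\le i\le j\le s$. If $r$ of the points $C_0,\dots,C_s$ have color $0$, then the colors differ for exactly $r(s+1-r)\le(s+1)^2/4$ of these pairs, which is less than half of them.
\end{proof}

\section{Showing that $p_3$ is at most $\frac{59}{60}$}

Call a line $w$ \emph{even} if $\sum_{a=1}^4\chi(w(a))$ is even. The random line is even with probability $1-p_3$.

Suppose that the stars of a line $w$ are divided into four piles $X_1,X_2,X_3,X_4$, which may be empty. For $S\subseteq[4]$, let $w^S$ be the line obtained from $w$ by replacing the stars in $X_a$ with the letter $a$, for every $a\notin S$. The next lemma is Lavrov's parity observation.

\begin{lemma}\label{lemma:parity}
For any 2-coloring, $w^S$ is even for at least one of the fifteen nonempty sets $S\subseteq[4]$.
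\end{lemma}

\begin{proof}
If $a\notin S$, then $w^S(a)=w^{S\cup\{a\}}(a)$, because the pile $X_a$ receives the letter $a$ either way. The terms of
\[
	\sum_{S\subseteq[4]}\ \sum_{a=1}^4\chi\bigl(w^S(a)\bigr)
\]
therefore come in equal pairs, and the total is even. The inner sum for $S=\emptyset$ is even, since $w^\emptyset$ is degenerate. So the other fifteen inner sums cannot all be odd.
\end{proof}

\begin{lemma}\label{lemma:even}
We have $1-p_3\ge\frac1{60}$.
\end{lemma}

\begin{proof}
Let $e(\tau)$ be the fraction of lines of type $\tau$ that are even, so that $\sum_{\tau\in T}e(\tau)=(1-p_3)|T|$.

For each $\tau\in T$, deal the stars of $w_\tau$ from left to right, like cards, to the piles $X_1,X_2,X_3,X_4,X_1,\dots$ in turn. Let $\tau^S$ be the type of $w_\tau^S$. For each $\sigma$, Lemma~\ref{lemma:parity} applied to the coloring $x\mapsto\chi(\sigma x)$ shows that $\sigma w_\tau^S$ is even for some nonempty $S$. Averaging over $\sigma$ gives
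\begin{equation}\label{eq:fifteen}
	\sum_{S\ne\emptyset}e(\tau^S)\ge1.
\end{equation}

For a fixed nonempty $S$, the map $\tau\mapsto\tau^S$ is at most four-to-one. Indeed, $\tau^S$ records how many of the $k$ stars were dealt to the piles indexed by $S$. Any four consecutive stars include one dealt to such a pile, so this leaves at most four possible values of $k$. The value of $k$ determines the sizes of the piles, and then we recover $\tau$ from $\tau^S$ by subtracting $|X_a|$ from the count of each letter $a\notin S$.

Summing~\eqref{eq:fifteen} over all types now gives
\[
	|T|\le\sum_{S\ne\emptyset}\ \sum_{\tau\in T}e(\tau^S)\le15\cdot4\sum_{\tau\in T}e(\tau)=60(1-p_3)|T|.\qedhere
\]
\end{proof}

\section{Finishing the proof of Theorem~\ref{main-theorem}}

By~\eqref{eq:main} and Lemmas~\ref{lemma:pairs} and~\ref{lemma:even}, the random line is monochromatic with probability $p_4\ge\frac1{240}$. There are $\binom{n+4}{4}$ types, of which $\binom{n+3}{3}$ have $k=0$, so the random line is degenerate with probability $\frac4{n+4}$. For $n\ge957$ this is less than $\frac1{240}$. Some monochromatic line is then nondegenerate, which proves the theorem.\qed

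\subsection*{A remark on the constant}

The proof is complete, but slightly more careful counting gives $\HJ(4,2)\le211$. Let $n\ge4$, draw $\tau$ only from the $N=\binom{n+3}{4}$ types with $k\ge1$, and define $q$ and the $p_i$ accordingly. Equation~\eqref{eq:main} still holds.

In the proof of Lemma~\ref{lemma:pairs}, only the $\binom{s+1}{2}$ pairs with $i<j$ now occur, and the colors differ for at most $\frac12\binom{s+1}{2}+\frac{s+1}{4}$ of them. Summed over $n_3$ and $n_4$, this bound is $\frac N2+\frac14\binom{n+3}{3}=\left(\frac12+\frac1n\right)N$. Hence $q\ge\frac12-\frac1n$.

In the proof of Lemma~\ref{lemma:even}, let the piles have arbitrary positive sizes $k_1,\dots,k_4$. There are $\binom{n+3}{7}$ tuples $(n_1,\dots,n_4,k_1,\dots,k_4)$, and each gives an inequality~\eqref{eq:fifteen}. Suppose that a tuple and a nonempty set $S$ produce a given type $(m_1,m_2,m_3,m_4,h)$. Record $k_a\in[m_a]$ for each $a\notin S$, together with the $|S|-1$ proper partial sums of $(k_a)_{a\in S}$, which lie in $[h-1]$. The result is a 3-element subset of the disjoint union $[m_1]\sqcup\dots\sqcup[m_4]\sqcup[h-1]$, a set of size $n-1$, and it determines both $S$ and the tuple. Adding the inequalities therefore gives
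\[
	\binom{n+3}{7}\le\binom{n-1}{3}N(1-p_3)=35\binom{n+3}{7}(1-p_3).
\]
So $1-p_3\ge\frac1{35}$, and~\eqref{eq:main} yields $p_4\ge\frac1{140}-\frac3{2n}$, which is positive for $n\ge211$.

\end{document}
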